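\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{exmp}{Example}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\scp}[2]{\langle #1, #2\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hac}{\mathcal{H}_{\mathrm{ac}}(P)}
\newcommand{\Hout}{\mathcal{H}^{\mathrm{out}}}
\newcommand{\hm}{\mathfrak{h}_m}
\newcommand{\hQ}{\mathfrak{h}_Q}
\newcommand{\ArSp}[1]{\sigma_\alpha(#1)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

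\title{Trace-class methods and the convergence \\ of Araki--Haag detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kruse's theorem on the strong convergence of a single Araki--Haag detector in massive Haag--Kastler quantum field theory. The original proof is based on Mourre's conjugate operator method. Ours is based on the observation that an almost local operator which annihilates the vacuum is of trace class on one-particle states of bounded energy. A translation-invariant version of Pearson's argument then gives the theorem by Plancherel's theorem and the Cauchy--Schwarz inequality. The proof uses neither resolvent estimates nor a separate analysis of the threshold, and it treats scattering states and their orthogonal complement at the same time.
\end{abstract}

\noindent Keywords: Araki--Haag detectors, Haag--Ruelle scattering theory, asymptotic observables, trace-class scattering theory

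\vspace*{0.1cm}

\noindent Mathematics Subject Classification 2020: 81T05, 81U99, 47A40

\section{Introduction}

The particle content of a quantum theory is read off from observables at large times. In quantum mechanics, the existence of such limits, above all of the asymptotic velocity, underlies the proofs of $N$-body asymptotic completeness \cite{DeG97}. In local relativistic quantum field theory, asymptotic completeness does not follow from the axioms, as generalised free fields show. One may nevertheless ask whether asymptotic observables exist.

The natural candidates are the detectors of Araki and Haag \cite{AH67}, who computed their limits on scattering states. Buchholz \cite{Bu90} showed that the approximating operators are uniformly bounded on states of bounded energy. Beyond scattering states, convergence was first obtained by Dybalski and G\'erard \cite{DG14a,DG14b}, for coincidence arrangements of at least two detectors with disjoint velocity supports. Kruse \cite{Kr24} then treated a single detector in the two-particle region of the absolutely continuous spectrum. His proof, the only one we know of, rests on a Mourre estimate for the relative motion of two free particles and on a limiting absorption principle whose constants are tracked in the total momentum. Our purpose is to give an elementary proof of his theorem.

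We fix some notation; the definitions are in Section~\ref{sec:HR}. Let $P=(H,\mathbf{P})$ be the energy-momentum operator in $d=1+s$ spacetime dimensions, $E$ its spectral measure, and $\Hac$ its jointly absolutely continuous subspace. We write $\hm$ for the one-particle space and $\Hout$ for the space of outgoing scattering states. For a creation operator $B^*$ and $h\in L^\infty(\R^s)$, the detector at time $t$ is
\begin{align}
C(h,t)=\e^{\I tH}\int_{\R^s} h\Big(\frac{\bx}{t}\Big)(B^*B)(\bx)\diff\bx\ \e^{-\I tH}.
\end{align}

\begin{thm}[Kruse]\label{thm:Main}
Let $\psi\in E(\Delta)\Hil\cap\Hac$, where $\Delta\subset\R^d$ is compact, and let $B^*$ be a creation operator with
\begin{align}\label{eq:OneParticle}
B(x)\psi\in\hm \quad\text{for all } x\in\R^d.
\end{align}
Then $C(h,t)\psi$ converges in norm as $t\to\infty$, for every $h\in L^\infty(\R^s)$. The limit vanishes if $\psi\perp\Hout$.
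\end{thm}

In \cite[Theorem~1.1]{Kr24}, the hypothesis is phrased as $B\psi$ being a one-particle state. The precise condition under which the result is proved there is that $\Delta-\ArSp{B^*}$ meets the spectrum of $P$ only in the mass shell \cite[Theorem~3.4]{Kr24}. That condition implies \eqref{eq:OneParticle}, so Theorem~\ref{thm:Main} contains Kruse's result. The translates in \eqref{eq:OneParticle} cannot be dropped: we show in Section~\ref{ssec:Condition} that the statement is false if \eqref{eq:OneParticle} is required only for $x=0$.

We now describe the proof. Let $J$ be the operator that adds a particle with wave packet $f$ to a one-particle state $\xi$ of bounded energy, $J(f\otimes\xi)=B^*[f]\xi$. Let $H_0$ be the free two-particle Hamiltonian and $W_t=\e^{\I tH}J\e^{-\I tH_0}$. Condition \eqref{eq:OneParticle} gives the exact factorisation
\begin{align}\label{eq:Factorisation}
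C(h,t)\psi=W_t\,(h_t\otimes1)\,W_t^*\psi,\qquad h_t=\e^{\I t\omega(D)}h(\bx/t)\e^{-\I t\omega(D)},
\end{align}
where $\omega$ is the dispersion relation and $D=-\I\nabla$. The first factor converges by the Haag--Ruelle theorem, and the second involves only a free particle. The difficulty is the norm convergence of $W_t^*\psi$.

If $V=HJ-JH_0$ were of trace class, this would follow from Pearson's form \cite{Pe78} of the Kato--Rosenblum theorem \cite{Ka57,Ro57}. Translation invariance rules this out unless $V=0$. However, microcausality implies that $V$ is the space integral of the translates of a trace-class operator. This is enough: the space integral and the time integral in Pearson's argument combine to a spacetime integral, which is controlled by the \emph{joint} absolute continuity of $\psi$. The argument uses no spectral information on $H_0$. For this reason, coinciding velocities need no attention, and the decomposition of $B$, the case distinction and the Tauberian argument of \cite{Kr24} disappear together with the Mourre theory.

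Several ingredients are taken from earlier work. The map $\psi\mapsto B(\cdot)\psi$ and the reduction to a free evolution with a source term are due to Dybalski and G\'erard \cite{DG14a,DG14b}. From \cite{Kr24} we take the idea of resolving one-particle states by an auxiliary creation operator (attributed there to Dybalski), the decay of the resulting commutator, and the use of the spacetime estimate \eqref{eq:Plancherel}. The last two steps of the proof of Theorem~\ref{thm:Adjoint} adapt Pearson's proof \cite{Pe78}, \cite[Theorem~XI.7]{RS79}. What we add is the trace-class property (Lemma~\ref{lem:TraceClass}) and the translation-invariant form of Pearson's argument. Both are proved in full, and no result of \cite{Kr24} is used.

Section~\ref{sec:HR} contains the assumptions and the standard facts that we quote. In Section~\ref{sec:Detectors}, we deduce Theorem~\ref{thm:Main} from the convergence of $W_t^*\psi$, which is established in Section~\ref{sec:Adjoint}. Section~\ref{sec:Outlook} contains an application and comments on the scope of the method. The limit of $h_t$ is computed in Appendix~\ref{appx:Free}.

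\section{Haag--Ruelle scattering theory}\label{sec:HR}

We adopt the framework of \cite[Section~2]{Kr24}. Details on the standard material below can be found in \cite{Ar99,DG14a,DG14b}.

\subsection{Assumptions and notation}

We are given a net $O\mapsto\mathcal{R}(O)$ of von Neumann algebras on $\Hil$, indexed by the bounded open subsets of $\R^d$, which satisfies isotony and microcausality. It is covariant under the translations $U(x)=\e^{\I(x_0H-\bx\cdot\mathbf{P})}$, which have a unique invariant vector $\Omega$ up to a factor, and $\Omega$ is cyclic. With $m>0$ and $\omega(\bp)=(m^2+|\bp|^2)^{1/2}$, the spectrum obeys
\begin{align}
\{0\}\cup H_m\subset\sigma(P)\subset\{0\}\cup H_m\cup G_{2m},
\end{align}
where $H_m=\{p_0=\omega(\bp)\}$ and $G_{2m}=\{p_0\geq(4m^2+|\bp|^2)^{1/2}\}$. The space $\hm=E(H_m)\Hil$ describes a single spinless particle. We identify it with $L^2(\R^s)$ in such a way that $P$ acts as multiplication by $(\omega(\bp),\bp)$. For a Borel set $N\subset\R^s$, let $E_N$ be the projection of $\Hil$ onto $L^2(N)\subset\hm$.

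Scalar products are antilinear in the first argument, and $V_+$ is the closed forward light cone. We put $A(x)=U(x)AU(x)^*$, $U(\bx)=U(0,\bx)$ and $A(\bx)=A(0,\bx)$. For Schwartz functions $k$ on $\R^d$ and $f$ on $\R^s$,
\begin{align*}
A(k)&=\int k(x)A(x)\diff x, & \hat k(p)&=\int \e^{\I(p_0x_0-\bp\cdot\bx)}k(x)\diff x,\\
A[f]&=\int f(\bx)A(\bx)\diff\bx, & \hat f(\bp)&=\int \e^{-\I\bp\cdot\bx}f(\bx)\diff\bx.
\end{align*}
Thus $A(k)\Omega=\hat k(P)A\Omega$ and $A[f]\Omega=\hat f(\mathbf{P})A\Omega$.

\subsection{Haag--Ruelle creation operators}

A bounded operator $A$ is \textbf{almost local} if its norm distance to the algebra of the double cone of radius $r$ about the origin decays faster than any power of $r$. In this case, $A^*$ and $A(k)$ are almost local too. By microcausality, almost local operators $A_1,A_2$ satisfy
\begin{align}\label{eq:Commutator}
\|[A_1,A_2(\by)]\|\leq C_n(1+|\by|)^{-n}\quad\text{for all } n\in\mathbb{N}.
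\end{align}
The \textbf{energy-momentum transfer} $\ArSp{A}$ is the support of the distribution $\hat k\mapsto A(k)$. We have $\ArSp{A^*}=-\ArSp{A}$, $\ArSp{A(k)}\subset\ArSp{A}\cap\supp\hat k$, and
\begin{align}\label{eq:Transfer}
A(x)E(\Delta)\Hil\subset E(\overline{\Delta+\ArSp{A}})\Hil.
\end{align}
If $\ArSp{A}$ is compact, then $A(k)=A$ whenever $\hat k=1$ near $\ArSp{A}$, and $A[f]$ depends only on the values of $\hat f$ near the projection of $\ArSp{A}$ to $\R^s$.

\begin{defn}
A \textbf{creation operator} is an almost local operator $B^*$ for which $\ArSp{B^*}\subset V_+$ is compact and $\emptyset\neq\ArSp{B^*}\cap\sigma(P)\subset H_m$.
\end{defn}

For a creation operator, $B^*\Omega\in\hm$, $\ArSp{B}\cap V_+=\emptyset$ and $B\Omega=0$. The next bound is what makes $C(h,t)$ well defined, as a weak integral, on states of bounded energy.

\begin{prop}[Buchholz {\cite{Bu90}, \cite[Lemma~3.4]{DG14a}}]\label{prop:Buchholz}
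If $A$ is almost local, $\ArSp{A}$ is compact and disjoint from $V_+$, and $\Delta$ is compact, then
$\int\|A(\bx)E(\Delta)\phi\|^2\diff\bx\leq C_\Delta\|\phi\|^2$ for all $\phi\in\Hil$.
\end{prop}

We call $c=C^*\Omega\in L^2(\R^s)$ the wave function of the creation operator $C^*$. The Fourier transform of $|c|^2$ is $\scp{\Omega}{[C,C^*(\by)]\Omega}$, which is integrable by \eqref{eq:Commutator}. Hence $|c|$ is bounded and continuous. We need the following textbook property of a spinless particle \cite[Section~5.3~(a)]{Ar99}:
\begin{enumerate}[label=(S)]
\item For every $\bq\in\R^s$, there is a creation operator whose wave function obeys $|c|(\bq)>0$.
\end{enumerate}
Kruse's proof relies on the same source, for the stronger statement that $|c|$ can be made equal to $1$ on any given compact set \cite[proof of Lemma~3.5]{Kr24}. In a Poincar\'e-covariant theory, the reason for (S) is simple: the common zeros of the functions $|c|$ form a Lorentz-invariant subset of $H_m$, which is proper because $\Omega$ is cyclic, and therefore empty. If only translations are available, (S) has to be understood, here as in \cite{Kr24}, as part of the assumption of a single spinless particle.

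\subsection{Scattering states}\label{ssec:Scattering}

For $\hat f\in C_c^\infty(\R^s)$, put $f_t=\e^{-\I t\omega(D)}f$ and $B_t^*[f_t]=\e^{\I tH}B^*[f_t]\e^{-\I tH}$. The vector $B_t^*[f_t]\Omega=\hat f(\mathbf{P})B^*\Omega$ does not depend on $t$.

\begin{thm}[Haag--Ruelle, see {\cite[Theorem~6.5]{DG14b}}]\label{thm:HR}
If $B_1^*,\dots,B_n^*$ are creation operators and $\hat f_1,\dots,\hat f_n\in C_c^\infty(\R^s)$ have disjoint supports, then $B_{1,t}^*[f_{1,t}]\cdots B_{n,t}^*[f_{n,t}]\Omega$ converges in norm as $t\to\infty$. The limit depends only on the vectors $B_j^*[f_j]\Omega$.
\end{thm}

The space $\Hout$ is the closed span of $\Omega$ and these limits. We restate the case $n=2$ in operator form. Fix a creation operator $B^*$ and a closed ball $Q\subset\R^s$, and set
\begin{gather*}
\hQ=E_Q\Hil,\qquad \mathcal{K}=L^2(\R^s)\otimes\hQ=L^2(\R^s;\hQ),\\
H_0=\omega(D)\otimes1+1\otimes H,\qquad U_0(\bx)=\e^{-\I\bx\cdot D}\otimes U(\bx).
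\end{gather*}
For an almost local $A$ with $\ArSp{A}\subset\ArSp{B^*}$, define $J_A:\mathcal{K}\to\Hil$ by
\begin{align}\label{eq:JA}
(J_A^*\phi)(\bx)=E_QA^*(\bx)\phi,\qquad\text{equivalently,}\qquad J_A(f\otimes\xi)=A[f]\xi.
\end{align}
By \eqref{eq:Transfer}, $E_QA^*(\bx)=E_QA^*(\bx)E(\Delta')$ for a compact set $\Delta'$, so $J_A$ is bounded by Proposition~\ref{prop:Buchholz}. It intertwines the space translations: $U(\bx)J_A=J_AU_0(\bx)$. We put
\begin{align}
J=J_{B^*},\qquad W_t=\e^{\I tH}J\e^{-\I tH_0},
\end{align}
so that $W_t(f\otimes\xi)=B_t^*[f_t]\xi$ and $\|W_t\|=\|J\|$.

\begin{lem}\label{lem:W}
The strong limit $W=\lim_{t\to\infty}W_t$ exists, and $W\mathcal{K}\subset\Hout$.
\end{lem}

\begin{proof}
Consider the vectors $f\otimes C^*[g]\Omega$, where $C^*$ is a creation operator, $\hat f,\hat g\in C_c^\infty(\R^s)$ have disjoint supports, and $\supp\hat g\subset Q$. They are total in $\mathcal{K}$, by (S) and because the diagonal of $\R^s\times Q$ is a null set. The operator $W_t$ maps such a vector to $B_t^*[f_t]C_t^*[g_t]\Omega$, to which Theorem~\ref{thm:HR} applies.
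\end{proof}

\section{Araki--Haag detectors}\label{sec:Detectors}

\subsection{Convergence of single Araki--Haag detectors}

The main theorem follows from Theorem~\ref{thm:Adjoint} below, which says that $W_t^*\psi\to W^*\psi$ for $\psi\in\Hac$.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose the ball $Q$ so that it contains the projection of $\Delta-\ArSp{B^*}$ to $\R^s$, and write $\psi_t=\e^{-\I tH}\psi$. By \eqref{eq:OneParticle} and \eqref{eq:Transfer}, the vector $B(\bx)\psi_t=\e^{-\I tH}B(t,\bx)\psi$ belongs to $\hQ$. Therefore, for $\phi\in\Hil$,
\begin{align*}
\int h\Big(\frac{\bx}{t}\Big)\scp{B(\bx)\phi}{B(\bx)\psi_t}\diff\bx
=\int h\Big(\frac{\bx}{t}\Big)\scp{(J^*\phi)(\bx)}{(J^*\psi_t)(\bx)}\diff\bx.
\end{align*}
This says that $C(h,t)\psi=\e^{\I tH}J(h(\bx/t)\otimes1)J^*\psi_t$, which is \eqref{eq:Factorisation}. The operators $W_t$ and $h_t$ are uniformly bounded and converge strongly, by Lemma~\ref{lem:W} and Lemma~\ref{lem:Velocity}. Together with Theorem~\ref{thm:Adjoint}, this yields
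\begin{align}
\lim_{t\to\infty}C(h,t)\psi=W\big(h(\nabla\omega(D))\otimes1\big)W^*\psi.
\end{align}
If $\psi\perp\Hout$, then $W^*\psi=0$ because $W\mathcal{K}\subset\Hout$.
\end{proof}

\subsection{The one-particle condition}\label{ssec:Condition}

The following example is not needed for the proof. It shows that $B\psi\in\hm$ alone does not force the detector to vanish asymptotically on $\psi\perp\Hout$.

\begin{exmp}
On $\mathcal{F}_1\otimes\mathcal{F}_2$, consider a free scalar field of mass $m$ and an independent generalised free field whose mass distribution is Lebesgue measure on $[2m,3m]$. All our assumptions hold, and $\Hout=\mathcal{F}_1\otimes\Omega_2$. By smearing local operators, we find almost local $B_j^*$ on $\mathcal{F}_j$ with $B_j^*\Omega_j\neq0$ whose transfers lie in small balls about $(m,\mathbf{0})$ for $j=1$ and $(5m/2,\mathbf{0})$ for $j=2$. Let $\mathfrak{k}_j$ be the closed span of the translates of $B_j^*\Omega_j$. By \eqref{eq:Transfer} and the mass gap,
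\begin{align*}
B_j(x)\xi=\scp{B_j^*(x)\Omega_j}{\xi}\,\Omega_j,\qquad \xi\in\mathfrak{k}_j.
\end{align*}
Pick $0\neq\xi_j\in\mathfrak{k}_j$ orthogonal to $B_j^*\Omega_j$, and set
\begin{align*}
B=B_1\otimes1+B_1^*\otimes B_2,\qquad \psi=\xi_1\otimes\xi_2+\Omega_1\otimes B_2^*\Omega_2.
\end{align*}
The transfer of $B^*$ lies near $(m,\mathbf{0})$ and $(3m/2,\mathbf{0})$, so $B^*$ is a creation operator. The vector $\psi$ has bounded energy. It is absolutely continuous because the vectors in $\mathfrak{k}_2$ are, and it is orthogonal to $\Hout$. Moreover, $B\psi=\|B_2^*\Omega_2\|^2\,B_1^*\Omega_1\otimes\Omega_2$ is a non-zero one-particle state. However, the component of $B(x)\psi$ orthogonal to $\mathcal{F}_1\otimes\Omega_2$ is $B_1(x)\xi_1\otimes\xi_2$. With $b=B_1^*\Omega_1\in L^2(\R^s)$, Plancherel's theorem gives, for all $t$,
\begin{align*}
\scp{\psi}{C(1,t)\psi}\geq\|\xi_2\|^2\int|\scp{U(t,\bx)b}{\xi_1}|^2\diff\bx=(2\pi)^s\|\xi_2\|^2\,\|\bar b\,\xi_1\|_{L^2}^2>0.
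\end{align*}
\end{exmp}

\section{Convergence of the adjoint wave operator}\label{sec:Adjoint}

We keep the notation of Section~\ref{ssec:Scattering}. The creation operator $B^*$ and the ball $Q$ are arbitrary, and condition \eqref{eq:OneParticle} is not assumed.

\begin{thm}\label{thm:Adjoint}
If $\psi\in\Hac$, then $W_t^*\psi$ converges in norm to $W^*\psi$ as $t\to\infty$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:W} gives weak convergence, so it remains to verify the Cauchy criterion.
\begin{enumerate}[wide, labelwidth=!, labelindent=0pt, label=(\roman*)]
\item Let $\rho$ be the density of the measure $\scp{\psi}{E(\cdot)\psi}$. The vectors $E(\{\rho\leq n\})\psi$ tend to $\psi$, and $\|W_t\|=\|J\|$. After rescaling, we may therefore assume $\rho\leq(2\pi)^{-d}$. Then
\begin{align}\label{eq:Plancherel}
\int_{\R^d}|\scp{\psi}{U(x)a}|^2\diff x\leq\|a\|^2,\qquad a\in\Hil.
\end{align}
Indeed, the projection of $a$ onto the cyclic subspace of $\psi$ has the form $\gamma(P)\psi$ with $\int|\gamma|^2\rho\leq\|a\|^2$. The function $\scp{\psi}{U(x)a}$ is the Fourier transform of $\gamma\rho$, so the integral equals $(2\pi)^d\int|\gamma|^2\rho^2\leq\|a\|^2$.

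\item We compute the derivative of $W_t$. Let $\hat\chi\in C_c^\infty(\R^d)$ equal $1$ near $\ArSp{B^*}$, and put
\begin{align*}
L=B^*(k),\qquad \hat k(p)=(p_0-\omega(\bp))\hat\chi(p).
\end{align*}
Then $L$ is almost local, $\ArSp{L}\subset\ArSp{B^*}$, and $L\Omega=\hat k(P)B^*\Omega=0$. For $\hat f\in C_c^\infty(\R^s)$, the operator $B_t^*[f_t]$ is $B^*$ smeared with the function whose Fourier transform is $\e^{\I t(p_0-\omega(\bp))}\hat f(\bp)\hat\chi(p)$. Hence $\partial_tB_t^*[f_t]=\I\e^{\I tH}L[f_t]\e^{-\I tH}$. With the bounded operator $V=J_L$ from \eqref{eq:JA}, we obtain
\begin{align}\label{eq:Cook}
W_{t+r}-W_t=\I\int_0^rV_{t+u}\diff u,\qquad V_t=\e^{\I tH}V\e^{-\I tH_0},
\end{align}
first on the vectors $f\otimes\xi$ and then, by continuity, on $\mathcal{K}$.

\item By Lemma~\ref{lem:TraceClass} below, $LE_Q=\sum_n\lambda_n|a_n\rangle\langle b_n|$ with unit vectors $a_n\in\Hil$, $b_n\in\hQ$, and summable $\lambda_n\geq0$. Choose a real, even Schwartz function $\eta$ with $\hat\eta=1$ near the projection of $\ArSp{B^*}$ to $\R^s$. Since $L[\eta*f]=L[f]$, we have $VF=V(\eta*F)$ for $F\in\mathcal{K}$. Thus, for $\phi\in\Hil$,
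\begin{align}\label{eq:VExpansion}
\scp{\phi}{VF}&=\int\scp{\phi}{L(\bx)(\eta*F)(\bx)}\diff\bx\notag\\
&=\int\sum_n\lambda_n\scp{\phi}{U(\bx)a_n}\scp{U_0(\bx)(\eta\otimes b_n)}{F}\diff\bx.
\end{align}
Let $X:\mathcal{K}\to\Hil$ be any bounded operator with $U(\bx)X=XU_0(\bx)$, and let $u\geq0$. Writing $\psi_\tau=\e^{-\I\tau H}\psi$ and taking $\phi=\psi_{\tau+u}$, $F=X^*\psi_\tau$ in \eqref{eq:VExpansion}, we get
\begin{align*}
|\scp{\psi_{\tau+u}}{VX^*\psi_\tau}|\leq\sum_n\lambda_n\int|\scp{\psi}{U(\tau+u,\bx)a_n}|\,|\scp{\psi}{U(\tau,\bx)X(\eta\otimes b_n)}|\diff\bx.
\end{align*}
We integrate over $\tau\geq t$, apply the Cauchy--Schwarz inequality in $(\tau,\bx)$, and use \eqref{eq:Plancherel} for the second factor. The result is
\begin{align}\label{eq:Key}
\int_t^\infty|\scp{\psi_{\tau+u}}{VX^*\psi_\tau}|\diff\tau\leq\|X\|\,\varepsilon(t),
\end{align}
where
\begin{align*}
\varepsilon(t)=\|\eta\|_{L^2}\sum_n\lambda_n\Big(\int_{x_0\geq t}|\scp{\psi}{U(x)a_n}|^2\diff x\Big)^{1/2}.
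\end{align*}
This function depends neither on $X$ nor on $u$. By \eqref{eq:Plancherel} and dominated convergence in $n$, it is finite and tends to $0$ as $t\to\infty$.

\item Fix $r\geq0$ and set
\begin{align*}
G(\tau)=(W_{\tau+r}-W_\tau)^*\psi=\e^{\I\tau H_0}(W_r-J)^*\psi_\tau.
\end{align*}
For $u\geq0$, we have $\scp{V_{\tau+u}^*\psi}{G(\tau)}=\scp{\psi_{\tau+u}}{VX^*\psi_\tau}$ with $X=(W_r-J)\e^{\I uH_0}$. This operator intertwines the space translations and has norm at most $2\|J\|$. So \eqref{eq:Key} gives
\begin{align}\label{eq:KeyG}
\int_t^\infty|\scp{V_{\tau+u}^*\psi}{G(\tau)}|\diff\tau\leq2\|J\|\,\varepsilon(t),\qquad u\geq0.
\end{align}
On the other hand, \eqref{eq:Cook} shows that $G$ is continuously differentiable, with
\begin{align*}
G(\tau)=-\I\int_0^rV_{\tau+u}^*\psi\diff u,\qquad G'(\tau)=-\I\,(V_{\tau+r}^*-V_\tau^*)\psi.
\end{align*}
Taking the scalar product of each identity with $G(\tau)$ and using \eqref{eq:KeyG}, we find
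\begin{align*}
\int_t^\infty\|G(\tau)\|^2\diff\tau\leq2r\|J\|\,\varepsilon(t),\qquad
\int_t^\infty\Big|\frac{\diff}{\diff\tau}\|G(\tau)\|^2\Big|\diff\tau\leq8\|J\|\,\varepsilon(t).
\end{align*}
By the first bound, $G(\tau_j)\to0$ along some sequence $\tau_j\to\infty$. The second bound then implies
\begin{align}
\|W_{t+r}^*\psi-W_t^*\psi\|^2=\|G(t)\|^2\leq8\|J\|\,\varepsilon(t).
\end{align}
The right-hand side is independent of $r$ and tends to $0$. \qedhere
\end{enumerate}
\end{proof}

It remains to prove the trace-class property used in Step~(iii).

\begin{lem}\label{lem:TraceClass}
If $L$ is almost local and $L\Omega=0$, then $LE_Q$ is of trace class.
\end{lem}

\begin{proof}
By (S) and compactness, $Q$ is a finite disjoint union of Borel sets $N$, on each of which the wave function $c$ of some creation operator $C^*$ is bounded away from zero. It suffices to consider $LE_N$. Because $L\Omega=0$, every Schwartz function $g$ satisfies
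\begin{align}\label{eq:LOnOneParticle}
L(\hat g\,c)=LC^*[g]\Omega=\int g(\by)\,[L,C^*(\by)]\Omega\diff\by.
\end{align}
The outer expressions are continuous in $g\in L^2(\R^s)$, by the boundedness of $c$ and by \eqref{eq:Commutator}. They are therefore equal for all $g\in L^2(\R^s)$.

Put $\zeta=(2\pi)^{-s}1_N/\bar c\in\hm$. For $\xi\in\hm$, the function $g(\by)=\scp{U(\by)\zeta}{\xi}$ has Fourier transform $1_N\xi/c\in L^2(\R^s)$, so that $\hat g\,c=E_N\xi$. Now \eqref{eq:LOnOneParticle} reads
\begin{align}
LE_N=\int\big|[L,C^*(\by)]\Omega\big\rangle\big\langle U(\by)\zeta\big|\diff\by.
\end{align}
The integrand has rank at most one and is continuous in trace norm. Its trace norm $\|\zeta\|\,\|[L,C^*(\by)]\Omega\|$ is integrable by \eqref{eq:Commutator}.
\end{proof}

\section{Applications and outlook}\label{sec:Outlook}

Theorem~\ref{thm:Adjoint} also contains the main technical result of \cite{Kr24}. Let $C^*$ be a second creation operator, and let $Q$ contain the support of its wave function. The map that sends $\xi\in\hQ$ to the function $\by\mapsto\scp{C^*(\by)\Omega}{\xi}$ is bounded into $L^2(\R^s)$ and intertwines $H$ with $\omega(D_\by)$. Applying it to the second tensor factor of $W_t^*\psi$, we see that
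\begin{align}
\e^{\I t(\omega(D_\bx)+\omega(D_\by))}\scp{B^*(\bx)C^*(\by)\Omega}{\e^{-\I tH}\psi}
\end{align}
converges in $L^2(\R^{2s})$ for every $\psi\in\Hac$. In \cite[Theorem~4.1]{Kr24}, this is shown under the additional assumption that the momentum transfers of $B^*$ and $C^*$ are separated.

The method leaves two questions open. It says nothing about the singular continuous subspace, where \eqref{eq:Plancherel} is not available. Nor does it extend directly to states from which $B$ leaves several particles behind. One of these particles may stay near the origin while another is far away, so that no analogue of Lemma~\ref{lem:TraceClass} can be expected on multi-particle states.

\appendix

\section{Asymptotic velocity of a free particle}\label{appx:Free}

The following fact is well known. We include a proof because $h$ is only assumed to be bounded and measurable.

\begin{lem}\label{lem:Velocity}
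For $h\in L^\infty(\R^s)$, the operators $h_t=\e^{\I t\omega(D)}h(\bx/t)\e^{-\I t\omega(D)}$ on $L^2(\R^s)$ converge strongly to $h(\nabla\omega(D))$ as $t\to\infty$.
\end{lem}

\begin{proof}
If $h(\mathbf{v})=\e^{\I\mathbf{a}\cdot\mathbf{v}}$, then $h_t=\e^{\I\mathbf{a}\cdot\bx/t}\e^{\I t(\omega(D+\mathbf{a}/t)-\omega(D))}$, and the claim is clear. Fourier inversion and dominated convergence extend it to Schwartz functions $h$.

Let $\hat f\in C_c^\infty(\R^s)$. Stationary phase gives $\|\e^{-\I t\omega(D)}f\|_{L^\infty}\leq C_f\,t^{-s/2}$ \cite[Theorem~XI.17]{RS79}, whence $\|h_tf\|\leq C_f\|h\|_{L^2}$ for all $t>0$. Since $\nabla\omega$ is a diffeomorphism of $\R^s$ onto the open unit ball, we also have $\|h(\nabla\omega(D))f\|\leq C_f'\|h\|_{L^2}$. Approximating $h$ in $L^2$, we obtain the claim for $h\in L^2\cap L^\infty$, first on such $f$ and then on all of $L^2(\R^s)$, because $\|h_t\|\leq\|h\|_{L^\infty}$.

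Finally, let $h\in L^\infty(\R^s)$, and let $\theta$ be the indicator function of the unit ball. We have shown that $\theta_t\to1$ and $(h\theta)_t\to h(\nabla\omega(D))$ strongly. The claim follows from $h_t=(h\theta)_t+h_t(1-\theta_t)$.
\end{proof}

\end{document}
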